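\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\maH}{\mathcal H}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{cor}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\begin{document}

\title[Real eigenvalues]{A sharp Weyl bound for the real eigenvalues
of PT-symmetric operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

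\begin{abstract}
Let $\sigma$ be an isometric involution of a closed manifold that fixes
a hypersurface $F$, and let $H$ be an operator of Laplace type whose
adjoint is its conjugate by $\sigma$. We prove that $H$ has infinitely
many real eigenvalues, however large its non-self-adjoint terms of order
zero and one may be. Their number is asymptotically at least half the
Weyl count of $F$, and the constant is sharp. The bound comes from a Weyl
law for the Krein signature, whose coefficient is an integral over the
fixed point set. It applies to all bounded PT-symmetric potentials, also
on Euclidean domains, and to diffusion in any reversible incompressible
flow. We also obtain a sharp bound for fixed point sets of codimension
two, under a condition on the geodesic flow.
\end{abstract}

\maketitle

\section{Introduction}

A Schr\"odinger operator with a complex potential is called PT-symmetric
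if it commutes with the composition of complex conjugation and a spatial
involution. Its spectrum is then symmetric about the real axis. Since the
work of Bender and Boettcher \cite{BB}, the basic problem about these
operators has been to decide how much of the spectrum is real. A great
deal is known in dimension one. Dorey, Dunning and Tateo \cite{DDT} and
Shin \cite{Shin} proved reality for classes of polynomial potentials. For
a bounded potential on an interval with Dirichlet conditions, the growing
gaps between the unperturbed eigenvalues force all but finitely many
eigenvalues to be real.

In higher dimensions such gaps are not available in general. The reality
criteria of Langer and Tretter \cite{LT} and of Caliceti, Graffi and
Sj\"ostrand \cite{CGS} are perturbative: the imaginary part of the
potential has to be small in comparison with a gap. In the opposite
direction, Sj\"ostrand \cite{SjPT} showed that randomly perturbed
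PT-symmetric operators with a non-real principal symbol have many
non-real eigenvalues. This leaves the question whether PT-symmetry
forces any eigenvalues to be real outside the perturbative range, and
how many. To our knowledge, even the existence of one real eigenvalue was
not known for a bounded potential of arbitrary size on a general plane
domain with an axis of symmetry. We answer this question when the
involution is a reflection.

Let $M$ be a closed connected Riemannian manifold of dimension $n\geq2$,
and let $\Delta\geq0$ be its Laplacian. Let $\sigma\neq\mathrm{id}$ be an
isometric involution with a nonempty fixed point set, and put
$Ju=u\circ\sigma$. We consider the operators
\begin{equation}\label{class}
 H=\Delta+L+V,\qquad L^*=JLJ,\qquad V\circ\sigma=\overline V,
\end{equation}
where $L$ is a differential operator of order at most one with smooth
complex coefficients and $V\in L^\infty(M)$. For $L=0$ these are the
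PT-symmetric Schr\"odinger operators. The real eigenvalues are counted by
\[
 N_\RR(\lambda):=\sum_{z\in\RR,\ z<\lambda}\dim\ker(H-z).
\]
Let $d$ be the largest dimension of a component of the fixed point set,
and let $F$ be the union of the components of that dimension. With
$\omega_d$ the volume of the unit ball of $\RR^d$, we set
\begin{equation}\label{constant}
 c_F:=\frac{1}{2^{\,n-d}}\,\frac{\omega_d\vol(F)}{(2\pi)^d}.
\end{equation}
If $d=0$, then $\omega_0=1$ and $\vol(F)$ is the number of fixed points.

We prove that if $d=n-1$, then every operator \eqref{class} satisfies
\begin{equation}\label{bound}
 \liminf_{\lambda\to\infty}\ \lambda^{-d/2}N_\RR(\lambda)\ \geq\ c_F
\end{equation}
(Theorem \ref{mirror}). No smallness is required of $L$ or $V$, and
nothing is assumed about the geodesic flow. The same bound holds for
bounded potentials on Euclidean domains (Theorem \ref{domain}). The
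constant $c_F$ cannot be increased (Proposition \ref{sharp}).

We also treat $d=n-2$, which includes the half-turns of a surface. Here we
prove \eqref{bound} for Schr\"odinger operators with $\Re V$ smooth,
provided the averages of $\Im V$ along geodesics tend to zero (Theorem
\ref{codim2}). The latter condition is automatic on flat tori and when
the geodesic flow is ergodic. We do not know whether it can be dropped.
Our results say nothing about fixed point sets of codimension three or
more, or about operators with a non-real principal symbol.

The operator $H$ is self-adjoint for the indefinite form $\ip{Ju,v}$, and
only real eigenvalues contribute to the signature of this form on a
spectral subspace. This is classical, see \cite{GLR,LT}. For a
self-adjoint operator commuting with $J$, the signature is the trace of
$J$ on the spectral subspace. Such twisted traces localize at the fixed
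point set; see Donnelly \cite{Donnelly} for the heat kernel and Dave
\cite{Dave} for pseudodifferential operators. The main point is to show
that the non-self-adjoint terms do not destroy this asymptotic signature.
For a term of order one, the direct estimate of its effect is as large as
the signature itself. We show that the effect is controlled by a
commutator, which can be made small without changing the signature.

For that step we use conjugation and averaging along the geodesic flow,
in the manner of Sj\"ostrand \cite{SjDW}. Comparing a non-self-adjoint
operator with a self-adjoint one, up to the number of eigenvalues in a
short window, is a method of Markus and Matsaev for the total counting
function \cite{Markus}. A signed count of real eigenvalues was used for a
different problem, that of interior transmission eigenvalues, by
Lakshtanov and Vainberg \cite{LV}.

We begin with the signature and its comparison with a twisted trace, in
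an abstract setting. We then compute the twisted trace. These results are
combined for reflections in Section \ref{sec-mirror} and for codimension
two in Section \ref{sec-codim2}. The last section contains the extremal
examples.

\section{Description of the signature}\label{sec-sig}

In this section $\maH$ is a Hilbert space and $J$ is a unitary
involution. We fix a self-adjoint operator $A\geq1$ with compact resolvent
that commutes with $J$, and we put $Q=A^{1/2}$. Let $(e_j)$ be an
orthonormal basis with $Ae_j=\lambda_je_j$, and let
$\mu_j=\lambda_j^{1/2}$. For an operator $K$ we write
$K_{jk}=\ip{Ke_k,e_j}$.

We consider $H=A+B$ on the domain $D(A)$, where $BQ^{-1}$ is bounded and
$JB$ is symmetric. Then $H$ has compact resolvent. By the Kato--Rellich
theorem $JH$ is self-adjoint, that is, $H^*=JHJ$. Suppose that $Hu=zu$
with $\|u\|=1$, and put $s=\|Qu\|$ and $b=\|BQ^{-1}\|$. Then
\begin{equation}\label{parabola}
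 |z-s^2|\leq bs .
\end{equation}
Thus the eigenvalues with $\Re z\leq\lambda$ lie in a bounded set that
depends only on $b$ and $\lambda$. We write $E_z$ for the generalized
eigenspace at $z$, and $[u,v]=\ip{Ju,v}$. The signature of a Hermitian
form is the number of its positive squares minus the number of its
negative squares.

\begin{definition}
The \emph{signature function} $S_H(\lambda)$ is the signature of
$[\cdot,\cdot]$ on $\bigoplus_{\Re z<\lambda}E_z$. We call $\lambda$
\emph{regular} if it is not the real part of an eigenvalue of $H$ or of
$A$.
\end{definition}

All but countably many $\lambda$ are regular. For $B=0$ we have
$S_A(\lambda)=\Tr\big(J\,1_{(-\infty,\lambda)}(A)\big)$. The following
lemma is standard, and we include the proof for convenience.

\begin{lem}\label{count}
The function $S_H$ jumps only at real eigenvalues, and the jump at $z$ has
modulus at most $\dim\ker(H-z)$. In particular
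$|S_H(\lambda)|\leq N_\RR(\lambda)$.
\end{lem}

\begin{proof}
Let $\Pi$ be the Riesz projection of a finite set of eigenvalues that is
invariant under conjugation. From $H^*=JHJ$ we get $\Pi^*=J\Pi J$. So the
range and the kernel of $\Pi$ are orthogonal for $[\cdot,\cdot]$, and the
form is nondegenerate on the range. The same identity gives $[E_z,E_w]=0$
unless $w=\bar z$. For non-real $z$ the nondegenerate space
$E_z\oplus E_{\bar z}$ is therefore a sum of two isotropic subspaces, and
its signature is zero.

Let $z$ be real, and let $s$ be the signature on $E_z$. The Hermitian form
$[(H-z+t)u,v]$ on $E_z$ is nondegenerate for real $t\neq0$. Letting
$t\to\pm\infty$, we see that its signature is $s$ for $t>0$ and $-s$ for
$t<0$. At $t=0$ its nullity is $\dim\ker(H-z)$. Hence
$2|s|\leq2\dim\ker(H-z)$.
\end{proof}

We now compare $S_H$ with $S_A$.

\begin{prop}\label{compare}
Let $\lambda$ be regular and let $\Sigma=\operatorname{sign}(A-\lambda)$.
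Suppose that
\[
 \Re\ip{(H-\lambda)u,\Sigma u}>0
\]
for all nonzero $u$ in a subspace of $D(A)$ of codimension at most $r$.
Then $|S_H(\lambda)-S_A(\lambda)|\leq r$.
\end{prop}

\begin{proof}
We first pass to finite dimensions. Let $P_N=1_{[0,N]}(A)$ and
$H_N=A+P_NBP_N$. Since $BA^{-1}$ is compact, $(H_N-H)A^{-1}\to0$ in norm.
The estimate \eqref{parabola} holds for all $H_N$ with the same $b$. So
there is a fixed rectangle, with its right side on the line
$\Re z=\lambda$, that contains all eigenvalues of $H$ and $H_N$ with
$\Re z\leq\lambda$, and whose other sides avoid these eigenvalues. The
resolvents converge uniformly on its boundary. Thus for large $N$ no
eigenvalue of $H_N$ has real part $\lambda$, and the Riesz projections
$\Pi_N$ of the rectangle converge in norm to the Riesz projection $\Pi$ of
$H$. The self-adjoint operators $\Pi_N^*J\Pi_N=J\Pi_N$ converge to
$J\Pi$, and eventually they have the same finite rank. They then have the
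same signature, so $S_{H_N}(\lambda)=S_H(\lambda)$.

Fix such an $N>\lambda$. We work in $P_N\maH$, which is invariant under
$J$, $\Sigma$ and $H_N$, and we put $T=H_N-\lambda$. Let $E_<$ and $E_>$
be the spectral subspaces of $T$ for the left and right half planes. They
are nondegenerate and mutually orthogonal for $[\cdot,\cdot]$. For
$0\leq t\leq1$ the operator $(1-t)T+t$ is invertible on $E_>$, and
$(1-t)T-t$ is invertible on $E_<$. So the Hermitian matrix $JT$ has
signature
\[
 \sig(JT)=\sig(E_>)-\sig(E_<)=\tr J-2S_H(\lambda),
\]
where traces are taken on $P_N\maH$. Also
$\tr(J\Sigma)=\tr J-2S_A(\lambda)$.

Let $Y_\pm$ be the eigenspaces of the involution $J\Sigma$ in $P_N\maH$.
For $u\in Y_\pm$ we have $Ju=\pm\Sigma u$, and so
\[
 \pm\ip{JTu,u}=\Re\ip{(H-\lambda)u,\Sigma u}.
\]
By hypothesis, $JT$ has at least $\dim Y_+-r$ positive eigenvalues and at
least $\dim Y_--r$ negative ones. Since the size of $JT$ is
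$\dim Y_++\dim Y_-$, this gives $|\sig(JT)-\tr(J\Sigma)|\leq2r$.
\end{proof}

Suppose that $B=K+R$, where $K$ is skew-symmetric and $R$ is bounded.
Write $u=u_++u_-$ with $\Sigma u_\pm=\pm u_\pm$. The numbers
$\ip{Ku_\pm,u_\pm}$ are imaginary, and therefore
\begin{equation}\label{form}
 \Re\ip{(H-\lambda)u,\Sigma u}\ \geq\
 \ip{|A-\lambda|u,u}+2\Re\ip{Ku_-,u_+}-\|R\|\,\|u\|^2 .
\end{equation}
Only the part of $K$ that connects energies on opposite sides of $\lambda$
appears here. We estimate it in two ways.

\begin{cor}\label{commutator}
Let $\delta>0$ and let $B=K+R$ be as above. Suppose that
$C=[Q,Q^{-1/2}KQ^{-1/2}]$ extends to a bounded operator with essential
norm less than $\delta^2$. Then for all sufficiently large regular
$\lambda$,
\begin{equation}\label{window}
 |S_H(\lambda)-S_A(\lambda)|\leq
 \#\{j:|\mu_j-\sqrt\lambda|<\delta\}.
\end{equation}
\end{cor}

\begin{proof}
Let $\mu=\sqrt\lambda$, $P_+=1_{[\mu+\delta,\infty)}(Q)$ and
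$P_-=1_{[0,\mu-\delta]}(Q)$. As $\mu\to\infty$ the projections $P_+$ tend
strongly to zero, so $\|P_+C\|\leq\delta^2$ for large $\mu$. Comparing
matrix entries, we find
\[
 P_+Q^{-1/2}KQ^{-1/2}P_-=\int_0^\infty e^{-tQ}P_+CP_-e^{tQ}\,dt .
\]
The integrand has norm at most $\delta^2e^{-2\delta t}$, so the integral
has norm at most $\delta/2$. For $u\in D(A)$ in the range of $P_++P_-$ we
obtain
\[
 2|\ip{Ku_-,u_+}|\leq\delta\,\|Q^{1/2}u_-\|\,\|Q^{1/2}u_+\|
 \leq\tfrac\delta2\ip{Qu,u}.
\]
For the same $u$ we have $\ip{|A-\lambda|u,u}\geq\delta\ip{(Q+\mu)u,u}$.
So the right side of \eqref{form} is at least
$(\delta\mu-\|R\|)\|u\|^2$, and Proposition \ref{compare} applies once
$\mu>\|R\|/\delta$.
\end{proof}

\begin{cor}\label{HS}
Let $B=K$ be bounded and skew-adjoint. For $\delta>0$ and regular
$\lambda$,
\[
 |S_H(\lambda)-S_A(\lambda)|\leq\#\{j:|\lambda_j-\lambda|<\delta\}
 +\sum_{\substack{\lambda_j\geq\lambda+\delta\\
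 \lambda_k\leq\lambda-\delta}}
 \frac{|K_{jk}|^2}{(\lambda_j-\lambda)(\lambda-\lambda_k)} .
\]
\end{cor}

\begin{proof}
Take $u$ orthogonal to the $e_j$ with $|\lambda_j-\lambda|<\delta$, and
put $v=|A-\lambda|^{1/2}u$. The right side of \eqref{form} equals
$\|v\|^2+2\Re\ip{Zv_-,v_+}$, where $Z$ is a finite rank operator whose
squared Hilbert--Schmidt norm is the sum in the statement. The number of
singular values of $Z$ that are at least $1$ is bounded by this sum. If
$v_-$ is orthogonal to the corresponding singular vectors, then
$\|Zv_-\|\leq\theta\|v_-\|$ with $\theta<1$, and the form is at least
$(1-\theta)\|v\|^2$. We conclude by Proposition \ref{compare}.
\end{proof}

\section{Local expression for the twisted trace}\label{sec-trace}

We return to the manifold $M$. Let $A\geq1$ be a self-adjoint differential
operator that commutes with $J$ and differs from $\Delta$ by an operator
of order at most one with smooth coefficients. We write
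$N_A(\Lambda)=\#\{j:\lambda_j\leq\Lambda\}$, and $\phi^t$ for the
Hamiltonian flow of $q(x,\xi)=|\xi|$, which is the geodesic flow. The
cosphere bundle $S^*M$ carries the Liouville probability measure. We
recall the following facts from \cite{Seeley}, \cite[Chapters 18 and
29]{Hormander}, \cite[Chapter 8]{DS} and \cite[Chapters 14 and
15]{Zworski}.

\begin{theo}\label{facts}
\begin{enumerate}
\item For real $s$, the operator $Q^s$ is a classical pseudodifferential
operator of order $s$ with principal symbol $q^s$.
\item The essential norm of a classical pseudodifferential operator of
order zero is the maximum modulus of its principal symbol on $S^*M$.
\item For $f\in C_c^\infty(\RR)$, the operator $f(h^2A)$ is a
semiclassical pseudodifferential operator of order $-\infty$ with
principal symbol $f(|\xi|^2)$.
\item Let $P$ be classical of order zero with principal symbol $p$. Then
$e^{itQ}Pe^{-itQ}$ is a smooth family of such operators, with principal
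symbols $p\circ\phi^t$, and
\[
 \lim_{\Lambda\to\infty}\frac1{N_A(\Lambda)}
 \sum_{\lambda_k\leq\Lambda}\ip{Pe_k,e_k}=\int_{S^*M}p .
\]
\end{enumerate}
\end{theo}

By (3), the kernel of $f(h^2A)$ satisfies, for every $N$,
\begin{equation}\label{kernel}
 \mathcal K_h(x,y)=h^{-n}\kappa\Big(\frac{\dist(x,y)}h\Big)
 +O\Big(h^{1-n}\Big(1+\frac{\dist(x,y)}h\Big)^{-N}\Big),
\end{equation}
where $\kappa(|w|)=(2\pi)^{-n}\int_{\RR^n}e^{iw\cdot\xi}f(|\xi|^2)\,d\xi$.
Taking $x=y$ and $f\geq1_{[0,1]}$, we get in particular
\begin{equation}\label{upper}
 \sum_{\lambda_k\leq\Lambda}|e_k(x)|^2\leq C\Lambda^{n/2},\qquad
 N_A(\Lambda)\leq C\Lambda^{n/2}.
\end{equation}

The signature function need not be monotone, so we state its asymptotics
after averaging.

\begin{definition}
A locally integrable function $S$ \emph{obeys the Weyl law of $F$} if, for
every $\varphi\in C_c^\infty(0,\infty)$,
\[
 \lim_{\Lambda\to\infty}\Lambda^{-d/2}\int\varphi(s)S(\Lambda s)\,ds
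 =c_F\int\varphi(s)s^{d/2}\,ds .
\]
\end{definition}

\begin{prop}\label{twisted}
The function $S_A$ obeys the Weyl law of $F$.
\end{prop}

\begin{proof}
For $f\in C_c^\infty(\RR)$ we have
$\Tr(Jf(h^2A))=\int_M\mathcal K_h(\sigma x,x)\,dx$. By \eqref{kernel}, the
complement of a tubular neighborhood of the fixed point set contributes
$O(h^\infty)$. Near a component $F'$ of dimension $d'$, write
$x=\exp_y\nu$ with $y\in F'$ and $\nu$ normal to $F'$. Then
$\sigma x=\exp_y(-\nu)$, so $\dist(\sigma x,x)=2|\nu|$, and
$dx=(1+O(|\nu|))\,dy\,d\nu$. The substitution $w=2\nu/h$ shows that $F'$
contributes
\[
 \frac{\vol(F')}{2^{n-d'}h^{d'}}\int_{\RR^{n-d'}}\kappa(|w|)\,dw
 +O(h^{1-d'}).
\]
By Fourier inversion the last integral is
$(2\pi)^{-d'}\int_{\RR^{d'}}f(|\xi|^2)\,d\xi$. Summing over the
components, we obtain
\[
 \Tr(Jf(h^2A))=\frac{c_F}{\omega_d}\,h^{-d}
 \int_{\RR^d}f(|\xi|^2)\,d\xi+O(h^{1-d}).
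\]
Now choose $f$ with $f(t)=\int_t^\infty\varphi(s)\,ds$ for $t\geq0$, and
let $h^2=1/\Lambda$. The left side becomes
$\int\varphi(s)S_A(\Lambda s)\,ds$, and the integral on the right becomes
$\omega_d\int\varphi(s)s^{d/2}\,ds$.
\end{proof}

There is an analogue for domains, with no regularity of the boundary. Let
$\Omega\subset\RR^n$ be a bounded open set that is invariant under
$\sigma(x_1,x')=(-x_1,x')$. We assume that
\begin{equation}\label{thin}
 \partial\Omega\cap\{x_1=0\}\ \text{ has $(n-1)$-dimensional measure zero.}
\end{equation}
In this case we put $F=\Omega\cap\{x_1=0\}$ and $d=n-1$, and we define
$c_F$ by \eqref{constant}.

\begin{prop}\label{twisted-domain}
Let $A=\Delta+1$ on $\Omega$, with Dirichlet conditions. Then $S_A$ obeys
the Weyl law of $F$.
\end{prop}

\begin{proof}
Multiplication by $\operatorname{sign}x_1$ maps the odd functions in
$H_0^1(\Omega)$ to even functions in $H^1_0(\Omega)$, and it preserves the
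norm and the energy. By the min-max principle, $S_A\geq0$.

Let $p_t$ be the Dirichlet heat kernel. For $x=(s\sqrt t,x')$ write
\[
 p_t(\sigma x,x)=(4\pi t)^{-n/2}e^{-s^2}\rho_t(s,x'),
\]
with $\rho_t=0$ if $x\notin\Omega$. Comparison with the free heat kernel
gives $0\leq\rho_t\leq1$. Fix $(s,x')$ and let $t\to0$. If
$(0,x')\notin\overline\Omega$, then $\rho_t(s,x')$ is eventually zero. If
$(0,x')\in\Omega$, then $\rho_t(s,x')\to1$, because on compact subsets of
$\Omega$ the two kernels differ by $O(e^{-c/t})$. By \eqref{thin} and
dominated convergence,
\[
 \int_0^\infty e^{-t\lambda}S_A(\lambda)\,d\lambda
 =\frac1t\Tr(Je^{-tA})\sim\frac{\vol(F)}{2t\,(4\pi t)^{d/2}} .
\]
Karamata's Tauberian theorem \cite[XIII.5]{Feller}, applied to the
positive measure $S_A(\lambda)\,d\lambda$, gives
$\int_0^\Lambda S_A\sim c_F\Lambda^{1+d/2}/(1+d/2)$. An integration by
parts completes the proof.
\end{proof}

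\section{Asymptotics for reflections}\label{sec-mirror}

The passage from the signature to the real eigenvalues is the same in all
cases.

\begin{lem}\label{transfer}
In the setting of Section \ref{sec-sig}, suppose that $S_A$ obeys the Weyl
law of $F$ and that
\begin{equation}\label{mean}
 \int_0^\Lambda|S_H(\lambda)-S_A(\lambda)|\,d\lambda=o(\Lambda^{1+d/2}).
\end{equation}
Then $S_H$ obeys the Weyl law of $F$, and \eqref{bound} holds. Condition
\eqref{mean} is satisfied if $d=n-1$, if $N_A(\Lambda)=O(\Lambda^{n/2})$,
and if for each $\delta>0$ the estimate \eqref{window} holds for all large
regular $\lambda$.
\end{lem}

\begin{proof}
The Weyl law for $S_H$ is immediate from \eqref{mean}. Let $0<\eta<1$, and
let $\varphi\geq0$ have integral one and support in $(1-\eta,1)$. By Lemma
\ref{count} we have $N_\RR(\Lambda)\geq\int\varphi(s)S_H(\Lambda s)\,ds$.
So the lower limit in \eqref{bound} is at least $c_F(1-\eta)^{d/2}$, and
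$\eta$ is arbitrary.

For the last assertion let $\delta\leq1$. The set of $\lambda$ with
$|\mu_j-\sqrt\lambda|<\delta$ is an interval of length $4\delta\mu_j$.
Integrating \eqref{window}, we bound the left side of \eqref{mean} by
\[
 O_\delta(1)+\sum_{\mu_j\leq\sqrt\Lambda+1}4\delta\mu_j
 \leq O_\delta(1)+C\delta\Lambda^{(n+1)/2},
\]
where $C$ does not depend on $\delta$. Since $\delta$ is arbitrary,
\eqref{mean} follows.
\end{proof}

Let $H$ be as in \eqref{class}. We put
\[
 A=\Delta+\tfrac12(L+L^*)+c,\qquad K=\tfrac12(L-L^*),
\]
with the constant $c$ so large that $A\geq1$. Then $A$ commutes with $J$,
the operator $K$ is skew-symmetric with $JKJ=-K$, and $H=A+K+(V-c)$. In
general the commutator in Corollary \ref{commutator} is not small for this
$K$. We make it small by a conjugation that preserves the form
$[\cdot,\cdot]$.

\begin{prop}\label{averaging}
For every $\delta>0$, the estimate \eqref{window} holds for all
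sufficiently large regular $\lambda$.
\end{prop}

\begin{proof}
The principal symbol of $K$ is $ik$, where $k$ is real, homogeneous of
degree one, and odd under the lift of $\sigma$ to $T^*M$. This lift
commutes with $\phi^t$. For $T>0$ define
\[
 k_T=\frac1T\int_0^Tk\circ\phi^t\,dt,\qquad
 g=-\frac1{2q}\int_0^T\Big(1-\frac tT\Big)k\circ\phi^t\,dt .
\]
The function $g$ is real, odd and homogeneous of degree zero. The Poisson
bracket with $q$ is differentiation along $\phi^t$, so integration by
parts gives
\begin{equation}\label{brackets}
 2q\{q,g\}=k-k_T,\qquad \{q,k_T\}=\frac{k\circ\phi^T-k}T .
\end{equation}
Take a self-adjoint classical pseudodifferential operator $G_1$ of order
zero with principal symbol $g$, and put $G=\frac12(G_1-JG_1J)$. Then $G$
is self-adjoint, has principal symbol $g$, and anticommutes with $J$.
Hence
\[
 e^GJe^G=J,
\]
that is, $e^G$ preserves $[\cdot,\cdot]$. The operators $e^{sG}$ are
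bounded on every Sobolev space, because $G$ is. It follows that
$\widetilde H=e^{-G}He^G$ has the same domain and the same eigenvalues as
$H$, that $J\widetilde H=e^G(JH)e^G$ is symmetric, and that
$S_{\widetilde H}=S_H$.

By Taylor's formula,
\begin{align*}
 e^{-G}Ae^G&=A+[A,G]+\int_0^1(1-s)\,e^{-sG}\,[[A,G],G]\,e^{sG}\,ds,\\
 e^{-G}Ke^G&=K+\int_0^1e^{-sG}\,[K,G]\,e^{sG}\,ds .
\end{align*}
The operators $[[A,G],G]$ and $[K,G]$ have order zero, so both integrals
are bounded on $L^2(M)$. Thus
\[
 \widetilde H=A+\widetilde K+R,\qquad \widetilde K=K+[A,G],
\]
with $R$ bounded. The operator $\widetilde K$ is skew-symmetric of order
one. By \eqref{brackets} its principal symbol is
$ik+\frac1i\{q^2,g\}=ik_T$. Therefore
$[Q,Q^{-1/2}\widetilde KQ^{-1/2}]$ has order zero and principal symbol
\[
 \frac{\{q,k_T\}}q=\frac{k\circ\phi^T-k}{Tq}.
\]
By Theorem \ref{facts}(2) its essential norm is at most
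$2T^{-1}\max_{S^*M}|k|$. We choose $T$ so that this is less than
$\delta^2$, and we apply Corollary \ref{commutator} to $\widetilde H$.
\end{proof}

\begin{theo}\label{mirror}
Suppose that $\sigma$ fixes a hypersurface, and let $H$ be any operator of
the form \eqref{class}. Then $S_H$ obeys the Weyl law of $F$, and
\[
 \liminf_{\lambda\to\infty}\frac{N_\RR(\lambda)}{\lambda^{(n-1)/2}}\geq
 \frac{\omega_{n-1}\vol(F)}{2\,(2\pi)^{n-1}} .
\]
In particular $H$ has infinitely many real eigenvalues.
\end{theo}

\begin{proof}
Apply Lemma \ref{transfer}, using Propositions \ref{twisted} and
\ref{averaging} and the bound \eqref{upper}.
\end{proof}

\begin{cor}
Suppose that $\sigma$ fixes a hypersurface. Let $X$ be a smooth real
divergence-free vector field with $\sigma_*X=-X$. Then the
advection--diffusion operator $\Delta+X$ satisfies \eqref{bound}, with the
same constant for every $X$.
\end{cor}

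\begin{proof}
We have $X^*=-X=JXJ$.
\end{proof}

\begin{remark}
Proposition \ref{averaging} is more precise when the spectrum of $Q$ has
gaps. Let $M$ be the unit sphere $S^n$, let $\sigma$ be the reflection in
an equator, and let $L^*=-L$. The traces of $J$ on the spaces of spherical
harmonics have the generating function
\[
 \frac{1-t^2}{(1-t)^n(1+t)}=(1-t)^{1-n}.
\]
The right side of \eqref{window} vanishes between the clusters. By Lemma
\ref{count}, for each $\delta>0$ and all large $k$ there are at least
$\binom{k+n-2}{k}$ real eigenvalues $z$, counted as in $N_\RR$, with
$|\sqrt z-k-\frac{n-1}2|<\delta$.
\end{remark}

\begin{theo}\label{domain}
Let $\Omega\subset\RR^n$ be a bounded open set that is invariant under the
reflection $\sigma$ in $\{x_1=0\}$ and satisfies \eqref{thin}. Let
$V\in L^\infty(\Omega)$ satisfy $V\circ\sigma=\overline V$. Then
$H=\Delta+V$, with Dirichlet conditions, satisfies \eqref{bound} with
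$d=n-1$ and $F=\Omega\cap\{x_1=0\}$.
\end{theo}

\begin{proof}
Take $A=\Delta+1$, $K=0$ and $R=V-1$. Corollary \ref{commutator} applies
for every $\delta>0$. Comparison with a cube containing $\Omega$ gives
$N_A(\Lambda)=O(\Lambda^{n/2})$. Now use Proposition \ref{twisted-domain}
and Lemma \ref{transfer}.
\end{proof}

\section{Asymptotics in codimension two}\label{sec-codim2}

Now let $d=n-2$ and $H=\Delta+V$, where $V\circ\sigma=\overline V$, the
function $\Re V$ is smooth, and $W=\Im V$ is bounded. Adding a real
constant to $V$ does not affect the assertions below, so we may assume
that $A=\Delta+\Re V\geq1$. Then $H=A+iW$. We regard $W$ as a function on
$S^*M$ and assume that
\begin{equation}\label{birkhoff}
 \ip W_T:=\frac1T\int_0^TW\circ\phi^t\,dt\ \longrightarrow\ 0
 \quad\text{in }L^2(S^*M)\text{ as }T\to\infty .
\end{equation}
Since $W$ is odd, its mean is zero. By the mean ergodic theorem,
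\eqref{birkhoff} therefore holds for every such $W$ if the geodesic flow
is ergodic, for instance in negative curvature. It also holds on a flat
torus, where the linear flow is ergodic in almost every direction.

We need the following estimate for matrix entries near the diagonal. It is
of the type proved by Zelditch \cite{Zelditch} for ergodic flows, and we
use the same argument.

\begin{lem}\label{offdiagonal}
If \eqref{birkhoff} holds, then for every fixed $\ell>0$,
\[
 \Xi_\ell(W;\Lambda):=\sum_{\lambda_k\leq\Lambda}\
 \sum_{|\lambda_j-\lambda_k|\leq\ell}|W_{jk}|^2=o(\Lambda^{n/2}).
\]
\end{lem}

\begin{proof}
Let $U$ be a smooth function on $M$, and put
$U_T=\frac1T\int_0^Te^{itQ}Ue^{-itQ}\,dt$. If $|\mu_j-\mu_k|\leq1/T$, then
$|(U_T)_{jk}|\geq\frac12|U_{jk}|$. This condition follows from
$|\lambda_j-\lambda_k|\leq\ell$ as soon as $\mu_k\geq\ell T$. Hence
\[
 \Xi_\ell(U;\Lambda)\leq O(1)+4\sum_{\lambda_k\leq\Lambda}\|U_Te_k\|^2 .
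\]
By Theorem \ref{facts}(4), the last sum equals
$\big(\|\ip U_T\|_{L^2}^2+o(1)\big)N_A(\Lambda)$. On the other hand,
\eqref{upper} gives
\[
 \Xi_\ell(W-U;\Lambda)\leq\sum_{\lambda_k\leq\Lambda}\|(W-U)e_k\|^2
 \leq C\Lambda^{n/2}\|W-U\|_{L^2}^2 .
\]
The flow preserves the Liouville measure, so
$\|\ip U_T\|_{L^2}\leq\|\ip W_T\|_{L^2}+C\|W-U\|_{L^2}$. Altogether,
\[
 \limsup_{\Lambda\to\infty}\Lambda^{-n/2}\,\Xi_\ell(W;\Lambda)
 \leq C\big(\|\ip W_T\|_{L^2}^2+\|W-U\|_{L^2}^2\big),
\]
with $C$ independent of $T$ and $U$. The right side can be made
arbitrarily small.
\end{proof}

\begin{theo}\label{codim2}
Let $d=n-2$, and let $V\in L^\infty(M)$ satisfy $V\circ\sigma=\overline V$.
Suppose that $\Re V$ is smooth and that $W=\Im V$ satisfies
\eqref{birkhoff}. Then for $H=\Delta+V$ the function $S_H$ obeys the Weyl
law of $F$, and \eqref{bound} holds.
\end{theo}

\begin{proof}
By Proposition \ref{twisted} and Lemma \ref{transfer}, it suffices to prove
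\eqref{mean}, in which now $1+d/2=n/2$. Fix $0<\delta\leq1$, and integrate
the estimate of Corollary \ref{HS} over $0<\lambda<\Lambda$. The result is
\[
 \int_0^\Lambda|S_H-S_A|\,d\lambda\leq2\delta N_A(\Lambda+1)
 +\sum_{\lambda_k\leq\Lambda}\sum_j|W_{jk}|^2\,\psi(\lambda_j-\lambda_k),
\]
where $\psi(t)=0$ for $t<2\delta$, and
\[
 \psi(t)=\int_\delta^{t-\delta}\frac{ds}{s(t-s)}
 =\frac2t\log\frac{t-\delta}\delta\qquad\text{for }t\geq2\delta .
\]
The function $\psi$ is bounded and tends to zero at infinity. Since
$\sum_j|W_{jk}|^2\leq\|W\|_\infty^2$, the double sum is at most
\[
 (\sup\psi)\,\Xi_\ell(W;\Lambda)
 +\Big(\sup_{t>\ell}\psi(t)\Big)\|W\|_\infty^2\,N_A(\Lambda).
\]
We divide by $\Lambda^{n/2}$ and use Lemma \ref{offdiagonal} and
\eqref{upper}. Letting first $\Lambda\to\infty$, then $\ell\to\infty$, and
finally $\delta\to0$, we obtain \eqref{mean}.
\end{proof}

On a surface the constant $c_F$ need not be an integer, and this has a
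further consequence.

\begin{cor}
Let $n=2$, and suppose that $\sigma$ has exactly $m>0$ fixed points. Under
the hypotheses of Theorem \ref{codim2}, the operator $H$ has at least
$m/4$ real eigenvalues, counted as in $N_\RR$. If $m$ is not divisible by
$4$, it has infinitely many.
\end{cor}

\begin{proof}
Here $d=0$ and $c_F=m/4$, which gives the first assertion. If there are
only finitely many real eigenvalues, then by Lemma \ref{count} the function
$S_H$ is eventually equal to a fixed integer. By the Weyl law this integer
is $m/4$.
\end{proof}

For example, the hyperelliptic involution of a hyperbolic surface of genus
two has six fixed points. Every smooth potential that is PT-symmetric for
this involution therefore has infinitely many real eigenvalues.

\section{Examples attaining the bound}\label{sec-sharp}

A first example is $\Delta+\partial_1$ on $\RR^n/2\pi\ZZ^n$, with the
reflection in $x_1$. Its eigenvalues are $|k|^2+ik_1$, and they are real
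exactly when $k_1=0$. Since $F$ consists of two tori, we have
$N_\RR(\lambda)\sim c_F\lambda^{(n-1)/2}$. We now show that equality also
occurs for Schr\"odinger operators.

\begin{lem}\label{sawtooth}
Let $\varepsilon=1/50$. On $\RR/2\pi\ZZ$, with the coordinate
$x\in(-\pi,\pi)$, the operator $H_1=-\partial_x^2+i\varepsilon x$ has
exactly one real eigenvalue $z_0$, and this eigenvalue is simple.
\end{lem}

\begin{proof}
The potential has norm $\varepsilon\pi<1/15$, so the spectrum lies in the
disjoint discs $|z-k^2|\leq\varepsilon\pi$, $k\geq0$. By continuity in the
coupling constant, the disc about $0$ contains one eigenvalue, which is
simple. It is real because the spectrum is symmetric.

Suppose that $H_1u=zu$ with $u\neq0$, where $z$ is real and lies in the
disc about $k^2$ for some $k\geq1$. Let $P$ be the orthogonal projection
onto the span of $e^{\pm ikx}$. Put $u_0=Pu$ and $u_1=u-u_0$. Applying
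$1-P$ to the equation, we get
\[
 (2k-1-2\varepsilon\pi)\|u_1\|\leq\varepsilon\pi\|u_0\|,
\]
and in particular $u_0\neq0$. Applying $P$, we get
\[
 (k^2-z+i\varepsilon PxP)u_0=-i\varepsilon Pxu_1 .
\]
The Hermitian matrix $PxP$ has the eigenvalues $\pm1/(2k)$, and $k^2-z$ is
real. So the left side has norm at least $\varepsilon\|u_0\|/(2k)$, while
the right side has norm at most $\varepsilon\pi\|u_1\|$. The two
inequalities give $2k-1-2\varepsilon\pi\leq2k\varepsilon\pi^2$, which is
false for every $k\geq1$.
\end{proof}

\begin{prop}\label{sharp}
For every $n\geq2$, each of Theorems \ref{mirror} and \ref{codim2} applies
to a Schr\"odinger operator with a bounded potential for which
$N_\RR(\lambda)\sim c_F\lambda^{d/2}$.
\end{prop}

\begin{proof}
Let $Y$ be a flat torus of dimension $n-1$. On $(\RR/2\pi\ZZ)\times Y$ take
$\sigma(x,y)=(-x,y)$ and $H=H_1+\Delta_Y$. We decompose $H$ over the
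eigenspaces of $\Delta_Y$. By Lemma \ref{sawtooth}, its real eigenvalues
are the numbers $z_0+\nu$, where $\nu$ runs through the spectrum of
$\Delta_Y$ with multiplicities. As $F$ consists of two copies of $Y$,
Weyl's law on $Y$ gives $N_\RR(\lambda)\sim c_F\lambda^{(n-1)/2}$.

For codimension two, let $Y$ be a flat torus of dimension $n-2$, or a point
if $n=2$. Choose $a>0$ such that $\Im z+a^{-2}\Im z'\neq0$ for all
eigenvalues $z,z'$ of $H_1$ that are not both real. This excludes only
countably many values of $a$. On
$(\RR/2\pi\ZZ)\times(\RR/2\pi a\ZZ)\times Y$ take
\[
 \sigma(x_1,x_2,y)=(-x_1,-x_2,y),\qquad
 V=i\varepsilon(x_1+a^{-3}x_2),
\]
where $|x_1|<\pi$ and $|x_2|<\pi a$. The manifold is a flat torus, so
\eqref{birkhoff} holds. We have $H=H_1\otimes1+1\otimes H'$, where $H'$ is
unitarily equivalent to $a^{-2}H_1+\Delta_Y$.

Let $Hu=\lambda u$ with $\lambda$ real, and let $\Pi_z$ be the Riesz
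projection of $H_1$ at $z$. The operator $\Pi_z\otimes1$ commutes with $H$.
If $(\Pi_z\otimes1)u\neq0$, then $\lambda-z$ is an eigenvalue of $H'$, and
the choice of $a$ forces $z=z_0$. The generalized eigenvectors of $H_1^*$
are complete, by Keldysh's theorem \cite[Chapter V]{GK}. Hence
$u=(\Pi_{z_0}\otimes1)u$. So the real eigenvalues of $H$ are the numbers
$(1+a^{-2})z_0+\nu$, with the multiplicities of $\Delta_Y$. Now $F$
consists of four copies of $Y$, and again
$N_\RR(\lambda)\sim c_F\lambda^{d/2}$.
\end{proof}

\begin{remark}
For $n=2$ the second example has exactly one real eigenvalue. Thus the
existence of infinitely many real eigenvalues in Theorem \ref{mirror}
depends on the fixed hypersurface, and it does not follow from PT-symmetry
alone.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BB} C.~M. Bender and S. Boettcher, \emph{Real spectra in
non-Hermitian Hamiltonians having PT symmetry}, Phys. Rev. Lett.
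\textbf{80} (1998), 5243--5246.

\bibitem{CGS} E. Caliceti, S. Graffi and J. Sj\"ostrand, \emph{Spectra of
PT-symmetric operators and perturbation theory}, J. Phys. A \textbf{38}
(2005), 185--193.

\bibitem{Dave} S. Dave, \emph{An equivariant noncommutative residue},
J. Noncommut. Geom. \textbf{7} (2013), 709--735.

\bibitem{DS} M. Dimassi and J. Sj\"ostrand, \emph{Spectral asymptotics in
the semi-classical limit}, Cambridge University Press, 1999.

\bibitem{Donnelly} H. Donnelly, \emph{Spectrum and the fixed point sets of
isometries. I}, Math. Ann. \textbf{224} (1976), 161--170.

\bibitem{DDT} P. Dorey, C. Dunning and R. Tateo, \emph{Spectral
equivalences, Bethe ansatz equations, and reality properties in
PT-symmetric quantum mechanics}, J. Phys. A \textbf{34} (2001), 5679--5704.

\bibitem{Feller} W. Feller, \emph{An introduction to probability theory and
its applications}, vol.~II, 2nd ed., Wiley, 1971.

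\bibitem{GK} I.~C. Gohberg and M.~G. Krein, \emph{Introduction to the
theory of linear nonselfadjoint operators}, Amer. Math. Soc., 1969.

\bibitem{GLR} I. Gohberg, P. Lancaster and L. Rodman, \emph{Indefinite
linear algebra and applications}, Birkh\"auser, 2005.

\bibitem{Hormander} L. H\"ormander, \emph{The analysis of linear partial
differential operators III, IV}, Springer, 1985.

\bibitem{LV} E. Lakshtanov and B. Vainberg, \emph{Sharp Weyl law for signed
counting function of positive interior transmission eigenvalues}, SIAM J.
Math. Anal. \textbf{47} (2015), 3212--3234.

\bibitem{LT} H. Langer and C. Tretter, \emph{A Krein space approach to
PT-symmetry}, Czechoslovak J. Phys. \textbf{54} (2004), 1113--1120.

\bibitem{Markus} A.~S. Markus, \emph{Introduction to the spectral theory of
polynomial operator pencils}, Amer. Math. Soc., 1988.

\bibitem{Seeley} R.~T. Seeley, \emph{Complex powers of an elliptic
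operator}, Proc. Sympos. Pure Math. \textbf{10} (1967), 288--307.

\bibitem{Shin} K.~C. Shin, \emph{On the reality of the eigenvalues for a
class of PT-symmetric oscillators}, Comm. Math. Phys. \textbf{229} (2002),
543--564.

\bibitem{SjDW} J. Sj\"ostrand, \emph{Asymptotic distribution of
eigenfrequencies for damped wave equations}, Publ. Res. Inst. Math. Sci.
\textbf{36} (2000), 573--611.

\bibitem{SjPT} J. Sj\"ostrand, \emph{PT symmetry and Weyl asymptotics}, in:
The mathematical legacy of Leon Ehrenpreis, Springer, 2012, 299--308.

\bibitem{Zelditch} S. Zelditch, \emph{Quantum transition amplitudes for
ergodic and for completely integrable systems}, J. Funct. Anal.
\textbf{94} (1990), 415--436.

\bibitem{Zworski} M. Zworski, \emph{Semiclassical analysis}, Amer. Math.
Soc., 2012.

\end{thebibliography}

\end{document}
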